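\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{\alph*)},noitemsep,topsep=3pt,leftmargin=1cm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fZ}{\mathfrak{Z}}
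\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bx}[1]{\mathbf{#1}}
\newcommand{\ux}[1]{\underline{\mathbf{#1}}}
\newcommand{\mer}[2]{{\curlywedge}_{#1}^{#2}}
\newcommand{\spl}[2]{{\curlyvee}_{#1}^{#2}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Quiver Schur algebras and critical cohomological Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Przezdziecki realized quiver Schur algebras as algebras of multiplication and comultiplication operators on the cohomological Hall algebra of a quiver with zero potential. We extend his theorem to arbitrary potentials, stability conditions and Serre subcategories, and we determine the kernel and the image of the resulting action. The kernel is generated by the tautological classes which annihilate the Hall algebra, and there is a sharp criterion for it to vanish. The image has a Bott--Samelson basis and is cut out by divisibility conditions. The same arguments apply to cohomological Hall modules and to the Donaldson--Thomas cohomology of oriented $(-1)$-shifted symplectic GIT quotient stacks.
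\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to determine the algebra generated by multiplication, comultiplication and tautological classes on the tensor powers of the cohomological Hall algebra (CoHA) of an arbitrary quiver with potential.

The CoHA was defined by Kontsevich and Soibelman \cite{KS} in terms of vanishing cycles on stacks of quiver representations. Besides its product, it carries a coproduct, given by restriction to direct sums. The two do not satisfy the bialgebra axiom, and one would like to know which relations they do satisfy.

For the zero potential, the answer is given by quiver Schur algebras. These are the partial flag versions of KLR algebras introduced by Stroppel and Webster \cite{SW}. Przezdziecki \cite[Theorem~B]{Prz} proved that the total quiver Schur algebra $\cZ$ acts faithfully on the tensor algebra $T(\cH_+)$ of the augmentation ideal of the CoHA, with merges acting by multiplication and splits by comultiplication. He asked whether this connection extends to more general categories. His proof identifies $T(\cH_+)$ with a sum of polynomial rings, on which faithfulness follows from torus localization. With a potential or a stability condition this argument is not available, since the CoHA may be a torsion module over the equivariant cohomology of a point.

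Later work has followed two lines. The first repairs the bialgebra axiom by inverting Euler classes, as Davison had done in \cite{Dav}. It includes the vertex coproduct of Jindal, Kaubrys and Latyntsev \cite{JKL} and the cohomological Mackey formula of Hennecart \cite{Hen}. These results allow potentials, but they give relations between localized operators and do not identify the algebra generated by the original ones. The second line constructs Schur algebras for other smooth stacks, without a potential. Sauter \cite{Sau} and Webster \cite{Web} treated representations of reductive groups. Maksimau and Minets \cite{MM} found a basis and a faithful polynomial representation for torsion sheaves on a curve, and Schiffmann and Yang \cite{SY} found a basis for coherent sheaves on $\mathbb{P}^1$. Bu and Hennecart \cite{BH} constructed a Mackey filtration for smooth stacks with good moduli spaces, and raised the problem of understanding the corresponding Ext-algebras.

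\subsection{Main results.}

Let $Q$ be a finite quiver, $W$ a potential and $\zeta\in\mathbb{Z}^{Q_0}$ a stability parameter. We only consider dimension vectors $\bx{c}$ with $\zeta\cdot\bx{c}=0$. Let $\fR^\zeta_{\bx{c}}\subseteq\fR_{\bx{c}}$ be the space of semistable representations, with its action of $\sG_{\bx{c}}=\prod_i\mathsf{GL}_{\bx{c}(i)}$. Let $\cZ^\zeta$ be the total quiver Schur algebra built from flags with semistable subquotients. For $\zeta=0$ it is the algebra $\cZ$ of \cite{Prz}.

Fix a Serre subcategory $\mathcal{S}$ of the category of semistable representations, whose objects form locally closed subsets $\iota\colon Y_{\bx{c}}\hookrightarrow\fR^\zeta_{\bx{c}}$. The associated critical CoHA is
\[ \cH=\bigoplus_{\bx{c}}\cH_{\bx{c}},\qquad \cH_{\bx{c}}=H^\bullet_{\sG_{\bx{c}}}(Y_{\bx{c}},\iota^!\varphi_{\Tr W}\CC). \]
The ring of tautological classes $\cA_{\bx{c}}=H^\bullet_{\sG_{\bx{c}}}(\fR^\zeta_{\bx{c}})$ acts on $\cH_{\bx{c}}$. Let $I_{\bx{c}}\subseteq\cA_{\bx{c}}$ be the annihilator of this module. Our first result says that these annihilators account for all the relations created by the potential and the Serre subcategory.

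\begin{thmm}[Theorem \ref{thm:coha}]\label{thmA}
There is an algebra homomorphism
\[ \Psi\colon\cZ^\zeta\to\End(T(\cH_+)) \]
under which elementary merges act by multiplication, elementary splits by comultiplication, and polynomials by cup products. Moreover:
\begin{enumerate}
\item The kernel of $\Psi$ is the two-sided ideal generated by the polynomials $1\otimes\dots\otimes a\otimes\dots\otimes1$, where $a$ lies in one of the ideals $I_{\bx{c}}$.
\item For vector compositions $\ux{e},\ux{d}$, Bott--Samelson elements give a vector space isomorphism
\[ \Psi(\cZ^\zeta_{\ux{e},\ux{d}})\cong\bigoplus_{(\bx{m}_{pq})}\ \bigotimes_{p,q}\cA_{\bx{m}_{pq}}/I_{\bx{m}_{pq}}. \]
The sum is over matrices of dimension vectors with row sums $\ux{e}$ and column sums $\ux{d}$.
\end{enumerate}
\end{thmm}

In particular, $\Psi$ is injective for every $\zeta$ if $W=0$ and $\mathcal{S}$ contains all semistable representations. For $\zeta=0$ we can say exactly when the theorem of \cite{Prz} holds unchanged. We call $W$ \emph{quasi-homogeneous} if it is homogeneous for some positive weights on the arrows.

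\begin{thmm}[Corollary \ref{cor:faithful}]\label{thmB}
Let $\zeta=0$. Then $\Psi$ is injective if and only if $\cH_i\neq0$ for every vertex $i$. Suppose that $\mathcal{S}$ consists of the nilpotent representations, or that $\mathcal{S}$ consists of all representations and $W$ is quasi-homogeneous. Then $\Psi$ is injective if and only if $W$ has no linear terms.
\end{thmm}

For example, on the full CoHA of a quiver without loops, the relations between multiplication, comultiplication and tautological classes do not depend on the potential.

\subsection{The image.}

We also characterize the image of $\Psi$ without reference to generators (Theorem~\ref{thm:image}). We state the result here in the setting of \cite{Prz}, where it turns the embedding $\cZ\hookrightarrow\End(T(\cH_+))$ into an isomorphism onto an explicit algebra.

Let $\sW$ be the Weyl group of $\sG_{\bx{c}}$. Let $\Lambda\subseteq\Lambda_{\ux{d}}$ be the rings of polynomials invariant under $\sW$ and under its parabolic subgroup $\sW_{\ux{d}}$. Let $\fR_{\ux{d}}$ be the space of representations preserving the standard flag of type $\ux{d}$, and let $\mathtt{S}_{\ux{d}}$ be the product of the tangent weights of the flag variety at this flag. Every $\Lambda$-linear map $\Lambda_{\ux{d}}\to\Lambda_{\ux{e}}$ can be written uniquely as
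\begin{equation}\label{eq:intro}
\eta\mapsto\sum_{w\in\sW/\sW_{\ux{d}}}K_w\cdot w(\eta/\mathtt{S}_{\ux{d}})
\end{equation}
with polynomial coefficients $K_w$.

\begin{thmm}[Corollary \ref{cor:image}]\label{thmC}
Let $W=0$ and $\zeta=0$, and let $\mathcal{S}$ consist of all representations. A map $\Lambda_{\ux{d}}\to\Lambda_{\ux{e}}$ lies in the image of $\cZ$ if and only if it is $\Lambda$-linear and each $K_w$ is divisible by the Euler class of $\fR_{\ux{e}}/(\fR_{\ux{e}}\cap w\fR_{\ux{d}})$.
\end{thmm}

\subsection{More general categories.}

The proofs do not use quivers. We work with the Schur algebra of a smooth quotient stack $[X/\sG]$ satisfying condition \eqref{eq:limit} below. This condition holds for affine varieties and for GIT semistable loci. We obtain a version with potential of \cite[Theorem~D]{Prz} on cohomological Hall modules (Theorem~\ref{thm:cohm}), as well as the following answer to Przezdziecki's question.

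\begin{thmm}[Theorems \ref{thm:basis} and \ref{thm:DT}, Corollary \ref{cor:polfaithful}]\label{thmD}
The Schur algebra of $[X/\sG]$ has a Bott--Samelson basis, and its polynomial representation is faithful. Let $\fY$ be an oriented $(-1)$-shifted symplectic stack whose truncation is closed in $[X/\sG]$. Then this algebra acts on the Donaldson--Thomas cohomology of the stacks of graded points of $\fY$, with merges acting by Hall induction. The kernel of the action is generated by polynomials.
\end{thmm}

The Hall induction here is that of Kinjo, Park and Safronov \cite{KPS}, which defines the CoHA of a $3$-Calabi--Yau category. The algebra which acts depends on the ambient smooth stack, and this dependence is already present for quivers with potential (Example~\ref{exa:presentation}). We do not treat stacks of infinite type, such as those of \cite{SY}, and we do not compute the ideals $I_{\bx{c}}$ in general when they are nonzero.

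The existence of the actions is formal: one applies a functor to an Ext-algebra. For vanishing cycles, compare the critical convolution algebras of Varagnolo and Vasserot \cite{VV}. The work lies in finding the kernel and the image. Our main tool is Proposition~\ref{prop:leading}, which recovers the leading coefficient of an element of the Schur algebra from its values on tautological classes. It does so up to a factor which acts injectively even on torsion modules, by the argument of Atiyah and Bott \cite[Proposition~13.4]{AB}. The basis theorem follows the strategy of \cite{SW,Prz}, and the stratification which it uses is treated more generally in \cite{BH}. We replace reduced expressions by straight lines in a hyperplane arrangement, in the spirit of \cite{GL,Web}. Theorem~\ref{thmC} is modelled on the residue description of affine Hecke algebras due to Ginzburg, Kapranov and Vasserot \cite{GKV}.

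\section{Preliminaries}

In this section we describe the geometric setting and record a version of the Atiyah--Bott lemma. Varieties are complex, and may be disconnected or empty. Cohomology has coefficients in $\CC$. We suppress cohomological shifts, and we identify the cohomology of a smooth variety with its Borel--Moore homology $H_\bullet$.

\subsection{Faces and associated combinatorics.}

Let $\sG$ be a reductive group, not necessarily connected. Let $\sT$ be a maximal torus, with Lie algebra $\mathfrak{t}$, and put $\sW=N_{\sG}(\sT)/\sT$. Fix a representation $V$ of $\sG$, a smooth locally closed $\sG$-stable subvariety $X\subseteq V$, and a $\sW$-stable subspace $\fa$ of the space of rational cocharacters of $\sT$.

For $\lambda\in\fa$, let $V^\lambda$ and $V^+_\lambda$ be the sums of the weight spaces on which $\lambda$ is zero and nonnegative, respectively. We assume throughout that
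\begin{equation}\label{eq:limit}
\text{for all $\lambda\in\fa$, the projection $V_\lambda^+\to V^\lambda$ maps $X\cap V^+_\lambda$ into $X$.}
\end{equation}

\begin{exa}\label{exa:GIT}
Let $\chi$ be a character of $\sG$, let $X$ be closed in the $\chi$-semistable locus of $V$, and let $\fa=\chi^\perp$. For $\lambda\in\fa$, a semi-invariant of weight $\chi^n$ takes the same value at a point of $V_\lambda^+$ and at its projection. Hence \eqref{eq:limit} holds. Passing to affine cones, this example includes semistable loci in projective GIT.
\end{exa}

Choose a finite $\sW$-stable set $\Phi$ of characters of $\sT$ which contains the roots of $\sG$ and the weights of $V$. We take $\Phi$ so large that the fixed space of each $w\in\sW$ is an intersection of kernels of elements of $\Phi$.

\begin{defi}
A \emph{face} is a maximal subset of $\fa$ on which each $\beta\in\Phi$ has constant sign ($+$, $0$ or $-$). We write $F\succcurlyeq E$ if $E$ lies in the closure of $F$. The face containing $0$ is denoted by $O$. Given faces $E$ and $D$, their \emph{Tits product} $E\circ D$ is the face containing $\lambda+\epsilon\mu$, for $\lambda\in E$, $\mu\in D$ and small $\epsilon>0$.
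\end{defi}

All points of a face $F$ have the same stabilizer $\sW_F$. By averaging, $\sW_F$ is also the setwise stabilizer of $F$. We have $E\circ D\succcurlyeq E$. An element of $\Phi$ vanishes on $E\circ D$ if and only if it vanishes on both $E$ and $D$. In particular, the span of $E\circ D$ contains $E$ and $D$.

\subsection{Attracting loci and flag varieties.}

Let $F$ be a face and $\lambda\in F$. We rescale $\lambda$ to an integral cocharacter when necessary. Let $\sL_F$ be the centralizer of $\lambda$, and let $\sP_F$ be the group of those $g\in\sG$ for which $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$ exists. Set
\[ X^F:=X\cap V^\lambda,\qquad X_F^+:=X\cap V_\lambda^+,\qquad \fF_F:=\sG/\sP_F,\qquad \fQ_F:=\sG\times^{\sP_F}X_F^+. \]
These depend only on $F$. Let $\sS_F\subseteq\sT$ be the subtorus whose Lie algebra $\fs_F$ is spanned by $F$. It is central in $\sL_F$, and its fixed locus in $X$ is $X^F$.

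By \eqref{eq:limit}, $X_F^+$ is the attracting locus of $\lambda$ in $X$. By the theorem of Bia\l ynicki-Birula \cite{BB}, it is smooth, and the limit map $q_F\colon X_F^+\to X^F$ is a locally trivial fibration in affine spaces. The tangent space to $X_F^+$ at $x\in X^F$ is the part of $T_xX$ on which $\lambda$ is nonnegative. Thus $\fQ_F$ is a smooth closed subvariety of $\fF_F\times X$, and the projection $\pi_F\colon\fQ_F\to X$ is proper.

For $F\succcurlyeq E$ we have a proper forgetful map $\fQ_F\to\fQ_E$. For $w\in\sW$ there are canonical isomorphisms $\fF_{wF}\cong\fF_F$ and $\fQ_{wF}\cong\fQ_F$. We use them to identify the objects attached to $F$ and $wF$.

\begin{exa}\label{exa:quiver}
Let $\sG=\sG_{\bx{c}}$, $V=\fR_{\bx{c}}$ and $X=\fR^\zeta_{\bx{c}}$, with $\fa$ as in Example~\ref{exa:GIT} (see \cite{Kin}). Let $\Phi$ consist of all differences of the $|\bx{c}|$ coordinates on $\mathfrak{t}$. A face $F$ determines a vector composition $\ux{d}$ of $\bx{c}$, which lists the dimension vectors of the eigenspaces of $\lambda\in F$ in decreasing order of the eigenvalues.

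The variety $X^F$ is empty unless $\zeta\cdot\bx{d}_j=0$ for all $j$. The $\sW$-orbits of faces with this property correspond bijectively to such vector compositions. For them we have $\sL_F=\prod_j\sG_{\bx{d}_j}$ and $X^F=\prod_j\fR^\zeta_{\bx{d}_j}$, and $\fQ_F$ is the variety of flagged representations of type $\ux{d}$ with semistable subquotients.
\end{exa}

\subsection{Cohomology.}

Set
\[ \Lambda_F:=H^\bullet_{\sG}(\fF_F)=\CC[\mathfrak{t}]^{\sW_F},\qquad \Lambda:=\Lambda_O,\qquad \cQ_F:=H^\bullet_{\sG}(\fQ_F)=H^\bullet_{\sL_F}(X^F). \]
The ring $\cQ_F$ is a $\Lambda_F$-algebra.

Suppose that a torus $\sS$, with Lie algebra $\fs$, is central in a reductive group $\sL$ and acts trivially on an $\sL$-variety $Y$. Choose characters of $\sL$ which restrict to a basis of $\fs^*$. Their Chern classes give an embedding $\CC[\fs]\to H^\bullet_{\sL}(pt)$. For every $\sL/\sS$-equivariant constructible complex $\mathcal{F}$ on $Y$, the Leray--Hirsch theorem gives
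\begin{equation}\label{eq:split}
H^\bullet_{\sL}(Y,\mathcal{F})=H^\bullet_{\sL/\sS}(Y,\mathcal{F})\otimes\CC[\fs].
\end{equation}
In particular, $R:=H^\bullet_{\sL}(Y)$ equals $R'\otimes\CC[\fs]$, where $R':=H^\bullet_{\sL/\sS}(Y)$.

\begin{defi}
An $R$-module is \emph{extended} along $\fs$ if it has the form $N\otimes\CC[\fs]$, where $N$ is a graded $R'$-module which is bounded below. The \emph{symbols} of an even element $a\in R$ are its restrictions to $H^\bullet_{\sS}(\{y\})=\CC[\fs]$, for $y\in Y$. We call $a$ \emph{regular} if all its symbols are nonzero.
\end{defi}

For $R=\cQ_F$ these notions always refer to $\sS=\sS_F$. The Euler class of an equivariant vector bundle without nonzero $\sS$-fixed vectors is regular.

\begin{lem}\label{lem:AB}
Let $M$ be an extended $R$-module and let $a\in R$ be regular.
\begin{enumerate}
\item The element $a$ acts injectively on $M$.
\item Suppose that $a$ and $b$ are regular Euler classes whose symbols are coprime at every point of $Y$. Then $b$ acts injectively on $M/aM$.
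\end{enumerate}
\end{lem}

\begin{proof}
Using the idempotents of $R'$, we may assume that its degree zero part is $\CC$. Then $a$ has a single symbol $\sigma(a)$, which is its reduction modulo the positive degree part of $R'$. For $0\neq u\in M$, let $\ini(u)$ be its nonzero component in $N^p\otimes\CC[\fs]$ with $p$ minimal. Since $N^p\otimes\CC[\fs]$ is free over $\CC[\fs]$, we have $au\neq0$ and $\ini(au)=\sigma(a)\ini(u)$. This proves a).

In part b), the elements $a$ and $b$ are now homogeneous. Suppose that $bu=av$, with $u,v$ homogeneous and $u\neq0$. Then $\sigma(b)\ini(u)=\sigma(a)\ini(v)$, so $\ini(u)=\sigma(a)y$ for some homogeneous $y\in N^p\otimes\CC[\fs]$. Replacing $(u,v)$ by $(u-ay,v-by)$ preserves the total degree of $u$ and increases $p$. After finitely many steps we reach $u=0$. Hence the original $u$ lies in $aM$.
\end{proof}

\subsection{The Steinberg variety.}\label{subsec:steinberg}

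Given faces $E$ and $D$, set
\[ \fZ_{E,D}:=\fQ_E\times_X\fQ_D,\qquad X^+_{E,D}:=X_E^+\cap X_D^+. \]
Fix $\lambda\in E$ and $\mu\in D$. The $\sG$-orbits in $\fF_E\times\fF_D$ are $\cO_w=\sG\cdot(\sP_E,w\sP_D)$, where $w$ runs over a fixed set of representatives of $\sW_E\backslash\sW/\sW_D$. The preimage of $\cO_w$ in $\fZ_{E,D}$ is
\[ \fZ^w=\sG\times^{\sP_E\cap\sP_{wD}}X^+_{E,wD}. \]
It is smooth, because $X^+_{E,wD}$ is the attracting locus of $w\mu$ in $X_E^+$. Put $F_w:=E\circ wD$. The cocharacter $\lambda+w\mu$ contracts $X^+_{E,wD}$ onto $X^{F_w}$ and $\sP_E\cap\sP_{wD}$ onto $\sL_{F_w}$. Hence
\begin{equation}\label{eq:stratum}
H_\bullet^{\sG}(\fZ^w)\cong\cQ_{F_w}.
\end{equation}

Choose a $\sW$-invariant Euclidean norm on $\fa$. We order the double cosets totally by increasing value of $|\lambda-w\mu|$, breaking ties arbitrarily. Let $\fZ^{\leq w}$ and $\fZ^{<w}$ be the corresponding unions of strata.

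\section{Schur algebras}

In this section we define the Schur algebra of $[X/\sG]$ and construct its Bott--Samelson basis.

\subsection{Merges, splits and polynomials.}

Set $\cZ_{E,D}:=H^{\sG}_\bullet(\fZ_{E,D})$ and
\[ \cZ:=\bigoplus_{E,D}\cZ_{E,D},\qquad \cQ:=\bigoplus_F\cQ_F, \]
where the sums are over representatives of the $\sW$-orbits of faces. Convolution \cite[\S2.7]{CG} makes $\cZ$ an algebra and $\cQ$ a left $\cZ$-module. An element of $\cZ_{E,D}$ maps $\cQ_D$ to $\cQ_E$.

\begin{defi}
We call $\cZ$ the \emph{Schur algebra} and $\cQ$ its \emph{polynomial representation}. For $F\succcurlyeq E$, the fundamental class of the graph of $\fQ_F\to\fQ_E$ defines a \emph{merge} $\mer{F}{E}\in\cZ_{E,F}$ and a \emph{split} $\spl{E}{F}\in\cZ_{F,E}$. Each $a\in\cQ_F$ defines a class in $\cZ_{F,F}$ supported on the diagonal. We denote it again by $a$ and call it a \emph{polynomial}.
\end{defi}

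These elements act on $\cQ$ by pushforward, pullback and cup product, respectively. In Example~\ref{exa:quiver} we denote the Schur algebra by $\cZ^\zeta_{\bx{c}}$, and we put $\cZ^\zeta=\bigoplus_{\bx{c}}\cZ^\zeta_{\bx{c}}$.

Let $\cL_F:=(\pi_F)_*\CC$. By the equivariant form of \cite[\S8.6]{CG}, there are isomorphisms
\begin{equation}\label{eq:ext}
\cZ_{E,D}\cong\Ext^\bullet_{\sG}(\cL_D,\cL_E)
\end{equation}
which take convolution to composition. A split corresponds to the restriction morphism $\cL_E\to\cL_F$. A merge corresponds to its Verdier dual, the Gysin morphism $\cL_F\to\cL_E$.

\subsection{Basis and generators.}

Keep the notation of \S\ref{subsec:steinberg}, and put $\lambda_t=(1-t)\lambda+t\,w\mu$. Choose rational numbers $0=t_0<\dots<t_k=1$ such that $\lambda_t$ stays in a single face $F^j$ for $t_{j-1}<t<t_j$. Let $E^j$ be the face containing $\lambda_{t_j}$. Then
\[ E=E^0\preccurlyeq F^1\succcurlyeq E^1\preccurlyeq\dots\preccurlyeq F^k\succcurlyeq E^k=wD,\qquad F^1=F_w. \]

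\begin{defi}
For $a\in\cQ_{F_w}$, the corresponding \emph{Bott--Samelson element} is
\[ b_w(a):=\big(\mer{F^1}{E^0}\,a\,\spl{E^1}{F^1}\big)\big(\mer{F^2}{E^1}\spl{E^2}{F^2}\big)\cdots\big(\mer{F^k}{E^{k-1}}\spl{E^k}{F^k}\big)\in\cZ_{E,D}. \]
\end{defi}

\begin{thm}\label{thm:basis}
The following hold.
\begin{enumerate}
\item Each $\fZ^{\leq w}$ is closed, and $\cZ^{\leq w}:=H^{\sG}_\bullet(\fZ^{\leq w})$ injects into $\cZ_{E,D}$.
\item The element $b_w(a)$ lies in $\cZ^{\leq w}$, and its restriction to $\fZ^w$ corresponds to $a$ under \eqref{eq:stratum}.
\item The map $\bigoplus_w\cQ_{F_w}\to\cZ_{E,D}$, $(a_w)\mapsto\sum_wb_w(a_w)$, is bijective.
\end{enumerate}
In particular, merges, splits and polynomials generate $\cZ$.
\end{thm}

We call the restriction of $z\in\cZ^{\leq w}$ to $\fZ^w$ its \emph{leading coefficient}.

\subsection{Proof of the basis theorem.}

We first study a single $w$. Replacing $(D,\mu)$ by $(wD,w\mu)$, we may assume that $w=1$. Put $F=E\circ D$ and
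\[ \fB:=\fF_{F^1}\times_{\fF_{E^1}}\dots\times_{\fF_{E^{k-1}}}\fF_{F^k},\qquad \widetilde{\fB}:=\fQ_{F^1}\times_{\fQ_{E^1}}\dots\times_{\fQ_{E^{k-1}}}\fQ_{F^k}. \]
The first and last factors give proper maps $\psi\colon\fB\to\fF_E\times\fF_D$ and $\widetilde\psi\colon\widetilde{\fB}\to\fZ_{E,D}$. Let $o=(\sP_{F^1},\dots,\sP_{F^k})\in\fB$.

\begin{lem}\label{lem:fold}
If $\cO_u$ meets the image of $\psi$, then either $\cO_u=\cO_1$ or $|\lambda-u\mu|<|\lambda-\mu|$. The fibre of $\psi$ over $(\sP_E,\sP_D)$ consists of the single point $o$.
\end{lem}

\begin{proof}
The fibre over $(\sP_E,u\sP_D)$ is a projective $\sT$-variety, so it has a fixed point if it is nonempty. Such a point has the form $(u_j\sP_{F^j})_j$, with $u_1\in\sW_E$, $u_{j+1}\in u_j\sW_{E^j}$ and $u_k\in u\sW_D$. The path which equals $u_j\lambda_t$ on $[t_{j-1},t_j]$ is then continuous. It joins $\lambda$ to $u\mu$ and has constant speed $|\lambda-\mu|$. Hence $|\lambda-u\mu|\leq|\lambda-\mu|$.

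If equality holds, the path is straight, so it equals $u_1\lambda_t$ for all $t$. Then $u_j\in u_1\sW_{F^j}$ for all $j$. Our fixed point is therefore $u_1o$, which lies over $\cO_1$. If $u=1$, then $u_1$ fixes $\lambda$ and $\mu$, hence every $\lambda_t$, and so $u_1o=o$. Thus the fibre over $(\sP_E,\sP_D)$ has exactly one fixed point. A closed $\sT$-stable subvariety of a product of flag varieties with exactly one fixed point is a point.
\end{proof}

\begin{lem}\label{lem:transverse}
Over $\fZ^1$, the fibre product defining $\widetilde{\fB}$ is transverse, and $\widetilde\psi$ is an isomorphism.
\end{lem}

\begin{proof}
A weight which is nonnegative on $\lambda$ and $\mu$ is nonnegative on every $\lambda_t$. Hence $\sP_E\cap\sP_D\subseteq\sP_{F^j}$ and $X^+_{E,D}\subseteq X^+_{F^j}$ for all $j$. The map $(g,x)\mapsto(go,gx)$ is therefore a section of $\widetilde\psi$ over $\fZ^1$. By Lemma~\ref{lem:fold}, its image is all of $\widetilde\psi^{-1}(\fZ^1)$. It remains to prove transversality.

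The locus where transversality fails is closed and $\sG$-stable. Using the contraction by $\lambda+\mu$, it suffices to consider the points $(o,x)$ with $x\in X^F$. There we must show that the map
\begin{equation}\label{eq:difference}
\bigoplus_{j=1}^kT\fQ_{F^j}\to\bigoplus_{j=1}^{k-1}T\fQ_{E^j},\qquad (v_j)\mapsto(v_j-v_{j+1}),
\end{equation}
is surjective. For each face $H$ met by the segment, $T\fQ_H$ is an extension of $T\fF_H$ by $T_xX_H^+$. The map induced by \eqref{eq:difference} on the tangent spaces of the flag varieties is surjective, since each $\fF_{F^{j+1}}\to\fF_{E^j}$ is a submersion.

The segment lies in $\fs_F$, and $T_xX_H^+$ is the sum of the $\sS_F$-weight spaces of $T_xX$ whose weights are nonnegative on $H$. Let $v\in T_xX^+_{E^j}$ have weight $\beta$. The affine function $t\mapsto\beta(\lambda_t)$ is nonnegative at $t_j$, so it is nonnegative on all of $[0,t_j]$ or on all of $[t_j,1]$. Accordingly, one of
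\[ (\underbrace{v,\dots,v}_{j},0,\dots,0),\qquad (\underbrace{0,\dots,0}_{j},-v,\dots,-v) \]
lies in the source of \eqref{eq:difference}. Its image is $v$ in the $j$-th summand and zero in the others. Hence \eqref{eq:difference} is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
The image of the map $\psi$ attached to $w$ is closed and contains $\cO_w$. By Lemma~\ref{lem:fold}, every other orbit in this image precedes $\cO_w$. Hence each $\fZ^{\leq w}$ is closed and contains the image of the corresponding map $\widetilde\psi$.

The product $\mer{F^j}{E^{j-1}}\spl{E^j}{F^j}$ is the pushforward of $[\fQ_{F^j}]$ to $\fZ_{E^{j-1},E^j}$. Refined pullbacks commute with proper pushforwards. Therefore $b_w(a)=\widetilde\psi_*(a\cap\vartheta)$, where $\vartheta\in H_\bullet^{\sG}(\widetilde{\fB})$ is the refined intersection of $\prod_j\fQ_{F^j}$ with the diagonals of the $\fQ_{E^j}$, $0<j<k$. So $b_w(a)$ lifts to $H_\bullet^{\sG}(\fZ^{\leq w})$. By Lemma~\ref{lem:transverse}, $\vartheta$ restricts to the fundamental class over $\fZ^w$, and the lift restricts to $a$.

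It follows that $H^{\sG}_\bullet(\fZ^{\leq w})\to H^{\sG}_\bullet(\fZ^w)$ is surjective in all degrees. The long exact sequence in Borel--Moore homology thus breaks into short exact sequences
\[ 0\to H^{\sG}_\bullet(\fZ^{<w})\to H^{\sG}_\bullet(\fZ^{\leq w})\to\cQ_{F_w}\to0. \]
All the assertions follow by induction on $w$.
\end{proof}

\section{The polynomial representation}

In this section we show that $\cQ$ is faithful. We then use it to compute the annihilators of a large class of $\cZ$-modules, and to describe the corresponding quotients of $\cZ$.

\subsection{Recovering the leading coefficient.}

The variety $\fZ_{E,D}$ is closed in $\fQ_E\times\fF_D$. Pushforward defines a map
\[ \kappa\colon\cZ_{E,D}\to\cK:=H^\bullet_{\sG}(\fQ_E\times\fF_D)=H^\bullet_{\sP_E}(X_E^+\times\fF_D). \]
By the projection formula,
\begin{equation}\label{eq:kernel}
z(\eta)=\int_{\fF_D}\kappa(z)\cdot\eta\qquad(z\in\cZ_{E,D},\ \eta\in\Lambda_D).
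\end{equation}
Let $C_w=\sP_Ew\sP_D/\sP_D$. Under the identification above, the stratum $\fZ^w$ corresponds to the smooth closed subvariety
\[ Z_w:=\sP_E\times^{\sP_E\cap\sP_{wD}}X^+_{E,wD}\subseteq X_E^+\times C_w. \]

\begin{lem}\label{lem:point}
Let $o_D\in\fF_D$ be the base point. There are finitely many elements $\xi_j\in H^\bullet_{\sL_D}(pt)$ and $\eta_j\in H^\bullet_{\sG}(\fF_D)$, and an element $r_D\in H^\bullet_{\sL_D}(pt)$ with $r_D|_{\fs_D}\neq0$, such that
\[ \sum_j\xi_j\cdot\eta_j=r_D\cdot[o_D]\quad\text{in }H^\bullet_{\sL_D}(\fF_D). \]
\end{lem}

\begin{proof}
Both $H^\bullet_{\sL_D}(pt)$ and $H^\bullet_{\sG}(\fF_D)$ equal $\Lambda_D$. A class in $H^\bullet_{\sL_D}(\fF_D)$ is determined by its restrictions to the $\sT$-fixed points $uo_D$, for $u\in\sW/\sW_D$. The restriction of $\xi\cdot\eta$ to $uo_D$ is $\xi\,u(\eta)$.

The stabilizer of $\mu\in D$ is $\sW_D$. So we can choose $h\in\Lambda_D$ with $h(\mu)=1$ which vanishes at all other points of $\sW\mu$. Let $\mathtt{S}_D$ be the Euler class of $T_{o_D}\fF_D$, and put
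\[ \sum_j\xi_j\otimes\eta_j:=(\mathtt{S}_D\otimes1)\prod_u\big(1\otimes h-u(h)\otimes1\big),\qquad r_D:=\prod_u\big(h-u(h)\big), \]
where $u$ runs over the nontrivial cosets in $\sW/\sW_D$. Since $\sW_D$ permutes these cosets, we may take $\xi_j,\eta_j\in\Lambda_D$, and $r_D\in\Lambda_D$. Both sides of the required identity restrict to $\mathtt{S}_Dr_D$ at $o_D$ and to zero at the other fixed points. Finally, $r_D(\mu)=1$.
\end{proof}

\begin{prop}\label{prop:leading}
Fix $E$, $D$ and $w$, and put $F=F_w$. There are finitely many $\xi_j\in\Lambda_F$ and $\eta_j\in\Lambda_D$, and a regular element $r\in\cQ_F$, such that
\begin{equation}\label{eq:leading}
\sum_j\xi_j\cdot\spl{E}{F}\big(z(\eta_j)\big)=r\,a
\end{equation}
for every $z\in\cZ^{\leq w}$ with leading coefficient $a$.
\end{prop}

\begin{proof}
As before, we may assume that $w=1$. Then $\sL_F\subseteq\sL_D$ and $\fs_D\subseteq\fs_F$. Take $\xi_j$, $\eta_j$ and $r_D$ from Lemma~\ref{lem:point}. The image of $r_D$ in $\cQ_F$ is regular.

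The split $\spl{E}{F}$ acts by restriction from $H^\bullet_{\sP_E}(X_E^+)$ to $H^\bullet_{\sL_F}(X^F)$, and restriction commutes with integration over $\fF_D$. By \eqref{eq:kernel} and Lemma~\ref{lem:point}, the left side of \eqref{eq:leading} equals
\[ r_D\cdot\kappa(z)|_{X^F\times\{o_D\}}. \]
Remove from $X_E^+\times\fF_D$ the closed set $X_E^+\times\bigcup_{u<w}C_u$. On the complement, $\kappa(z)$ is the pushforward of $a$ from $Z_w$, which contains $X^F\times\{o_D\}$. By the self-intersection formula, $\kappa(z)|_{X^F\times\{o_D\}}$ is $a$ times the Euler class of the normal bundle of $Z_w$ in $X_E^+\times\fF_D$.

For $x\in X^F$, the $\sS_F$-fixed part of $T_xX_E^+\oplus T_{o_D}\fF_D$ is $T_xX^F$, which is tangent to $Z_w$. Hence this Euler class is regular. We take $r$ to be its product with $r_D$.
\end{proof}

\begin{cor}\label{cor:polfaithful}
If $z\in\cZ_{E,D}$ vanishes on the image of $\Lambda_D$, then $z=0$. In particular, the polynomial representation is faithful. Moreover, for each face $F$ there is a relation
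\begin{equation}\label{eq:relation}
\sum_j\xi_j\,\spl{O}{F}\,\mer{F}{O}\,\eta_j=r_F
\end{equation}
in $\cZ_{F,F}$, with $\xi_j,\eta_j\in\Lambda_F$ and $r_F\in\cQ_F$ regular.
\end{cor}

\begin{proof}
If $z\neq0$, then $z\in\cZ^{\leq w}$ has a nonzero leading coefficient for some $w$. The right side of \eqref{eq:leading} is nonzero by Lemma~\ref{lem:AB}.a), so some $z(\eta_j)$ is nonzero.

Next, apply Proposition~\ref{prop:leading} to the pair of faces $(O,F)$. There is only one stratum, and $\mer{F}{O}\,a$ has leading coefficient $a$. Thus \eqref{eq:leading} says that the two sides of \eqref{eq:relation} agree on every $a\in\cQ_F$. They are equal by faithfulness.
\end{proof}

\subsection{Admissible modules and their annihilators.}

A $\cZ$-module $M$ decomposes as $\bigoplus_FM_F$, where $M_F$ is a module over $\cQ_F$.

\begin{defi}
We call $M$ \emph{admissible} if each $M_F$ is extended along $\fs_F$. In this case we let $I_F\subseteq\cQ_F$ be the annihilator of $M_F$, and we put $I=\bigoplus_FI_F$ and $\overline{\cQ}_F=\cQ_F/I_F$.
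\end{defi}

The annihilator of $N\otimes\CC[\fs_F]$ is $\operatorname{Ann}(N)\otimes\CC[\fs_F]$. Hence $\overline{\cQ}_F$ is also extended along $\fs_F$.

\begin{thm}\label{thm:ann}
Let $M$ be an admissible $\cZ$-module.
\begin{enumerate}
\item The subspace $I$ is a $\cZ$-submodule of $\cQ$.
\item For $z=\sum_wb_w(a_w)\in\cZ_{E,D}$, the following are equivalent:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $z$ annihilates $M$;
\item $z(\cQ_D)\subseteq I_E$;
\item $z(\Lambda_D)\subseteq I_E$;
\item $a_w\in I_{F_w}$ for all $w$.
\end{enumerate}
In particular, the annihilator of $M$ is the two-sided ideal generated by the polynomials in $I$, and it is also the annihilator of $\cQ/I$.
\item The module $M$ is faithful if and only if $I_O=0$.
\item Suppose that $X=V$ and that $\fa$ contains all cocharacters. Let $C$ be an open face. Then $M$ is faithful if and only if $M_C\neq0$.
\end{enumerate}
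\end{thm}

\begin{proof}
Since $\fZ_{F,O}=\fQ_F$, evaluation at $1\in\cQ_O$ is a bijection $\cZ_{F,O}\to\cQ_F$. Its inverse is $a\mapsto a\,\spl{O}{F}$. Consequently,
\begin{equation}\label{eq:column}
z\cdot\big(a\,\spl{O}{D}\big)=z(a)\,\spl{O}{E}\qquad(z\in\cZ_{E,D},\ a\in\cQ_D).
\end{equation}
We claim that $a\,\spl{O}{F}$ annihilates $M$ if and only if $a\in I_F$. One direction is clear. Conversely, suppose that $a\,\spl{O}{F}$ annihilates $M$. Multiplying \eqref{eq:relation} by $a$ on the left, we see that $r_Fa$ annihilates $M_F$. By Lemma~\ref{lem:AB}.a), so does $a$. This proves the claim.

If $a\in I_D$, or if $z$ annihilates $M$, then the left side of \eqref{eq:column} annihilates $M$. By the claim, $z(a)\in I_E$. This proves a) and the implication (i)$\Rightarrow$(ii). The implications (iv)$\Rightarrow$(i) and (ii)$\Rightarrow$(iii) are immediate.

Assume (iii), and suppose that $w$ is maximal with $a_w\notin I_{F_w}$. The terms $b_u(a_u)$ with $u>w$ satisfy (iv), hence (iii). After subtracting them, we may assume that $z\in\cZ^{\leq w}$, with leading coefficient $a_w$. By (iii) and a), the left side of \eqref{eq:leading} lies in $I_{F_w}$. So $ra_w$ annihilates $M_{F_w}$. Lemma~\ref{lem:AB}.a) gives $a_w\in I_{F_w}$, a contradiction. This proves b).

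If $M$ is faithful, then $I_O=0$. Conversely, suppose that $I_O=0$, and let $a\in I_F$. By a), we have $\mer{F}{O}(\eta_ja)=0$ for all $j$. Then \eqref{eq:relation} gives $r_Fa=0$, so $a=0$. By b), $M$ is faithful. This proves c).

In d), we have $\cQ_C=\CC[\mathfrak{t}]=\CC[\fs_C]$, so every nonzero element of $\cQ_C$ is regular. If $M_C\neq0$, then $I_C=0$. The split $\spl{O}{C}$ acts as the inclusion $\Lambda\subseteq\CC[\mathfrak{t}]$ and maps $I_O$ into $I_C$. Hence $I_O=0$, and $M$ is faithful. If $M_C=0$, then the nonzero idempotent $1\in\cQ_C$ annihilates $M$.
\end{proof}

\subsection{Divisibility conditions.}

Let $M$ be admissible, and let $\overline{\cZ}_{E,D}$ be the image of $\cZ_{E,D}$ in $\Hom(M_D,M_E)$. In this subsection we assume that
\begin{equation}\label{eq:hyp}
\text{$\sG$ is connected, or $M$ is faithful.}
\end{equation}
Put
\[ \cB_w:=H^\bullet_{\sP_E}(X_E^+\times C_w)=H^\bullet_{\sP_E\cap\sP_{wD}}(X_E^+)=H^\bullet_{\sL_{F_w}}(X^E). \]
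Let $\rho_w\colon\cK\to\cB_w$ be the restriction map, and let $\gamma_w\colon\cQ_{F_w}\to\cB_w$ be the pushforward along $X^+_{E,wD}\subseteq X_E^+$. We write $\overline{\cK}=\cK/I_E\cK$ and $\overline{\cB}_w=\cB_w/I_E\cB_w$, and we mark the induced maps with a bar.

Suppose that $\sG$ is connected. Then for $F\succcurlyeq E$ the ring $\Lambda_F$ is free of finite rank over $\Lambda_E$, and integration over $\sP_E/\sP_F$ defines a perfect pairing on it. Together with the Leray--Hirsch theorem, this gives
\begin{equation}\label{eq:hom}
\begin{aligned}
\cK&=\cQ_E\otimes_\Lambda\Lambda_D\cong\Hom_\Lambda(\Lambda_D,\cQ_E),\\
\cB_w&=\cQ_E\otimes_{\Lambda_E}\Lambda_{F_w}\cong\Hom_{\Lambda_E}(\Lambda_{F_w},\cQ_E).
\end{aligned}
\end{equation}
Here $\rho_w(a\otimes\eta)=a\otimes w(\eta)$. The submodules $I_E\cK$ and $I_E\cB_w$ correspond to the maps with values in $I_E$.

\begin{thm}\label{thm:image}
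Under assumption \eqref{eq:hyp}, the map $\kappa$ induces an isomorphism
\[ \overline{\cZ}_{E,D}\xrightarrow{\ \sim\ }\big\{K\in\overline{\cK}\ \big|\ \overline\rho_w(K)\in\overline\gamma_w(\cQ_{F_w})\text{ for all }w\big\}. \]
\end{thm}

We need a lemma. Let $\mathtt{N}_w\in\Lambda_{F_w}$ be the Euler class of the normal bundle of $C_w$ in $\fF_D$. It is the product of the roots which are negative on both $E$ and $wD$.

\begin{lem}\label{lem:coprime}
The element $\mathtt{N}_w$ acts injectively on the cokernel of $\overline\gamma_w\colon\cQ_{F_w}\to\overline{\cB}_w$.
\end{lem}

\begin{proof}
Put $F=F_w$. Taking $\sS_E$-fixed points in $X^+_{E,wD}\subseteq X_E^+$, we obtain the inclusion $X^E\cap X_F^+\subseteq X^E$. Let $\gamma^0\colon\cQ_F\to\cB_w$ be the pushforward along the latter. The excess intersection formula gives
\[ \gamma_w(a)=\gamma^0(\mathtt{E}^+a), \]
where $\mathtt{E}^+\in\cQ_F$ is the Euler class of the part of $TX|_{X^F}$ whose weights are positive on $E$ and negative on $wD$.

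We claim that $\overline\gamma^0\colon\cQ_F\to\overline{\cB}_w$ has kernel $I_F$. The restriction $\cB_w\to\cQ_F$ maps $I_E\cB_w$ into $I_F$, by Theorem~\ref{thm:ann}.a). It maps $\gamma^0(a)$ to $a$ times the Euler class of the normal bundle of $X^E\cap X^+_F$ in $X^E$, which is regular. Hence the kernel is contained in $I_F$. The opposite inclusion is trivial if $M$ is faithful. If $\sG$ is connected, then $\gamma^0(a)$ corresponds under \eqref{eq:hom} to the map $\eta\mapsto\mer{F}{E}(a\eta)$. For $a\in I_F$ this map takes values in $I_E$, again by Theorem~\ref{thm:ann}.a). This proves the claim.

We obtain an exact sequence of $\Lambda_F$-modules
\[ 0\to\overline{\cQ}_F/\mathtt{E}^+\overline{\cQ}_F\to\coker\overline\gamma_w\to\coker\overline\gamma^0\to0. \]
The symbols of $\mathtt{E}^+$ and $\mathtt{N}_w$ on $\fs_F$ are products of linear forms whose signs on $(E,wD)$ are $(+,-)$ and $(-,-)$, respectively. Forms of these two kinds are never proportional, so the symbols are coprime. By Lemma~\ref{lem:AB}.b), $\mathtt{N}_w$ acts injectively on the first term.

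Now apply \eqref{eq:split} to the torus $\sS_E\subseteq\sL_F$, using characters of $\sL_E$. The map $\gamma^0$ is obtained from its $\sL_F/\sS_E$-equivariant version by tensoring with $\CC[\fs_E]$. The ideal $I_E$ also has the form $I_E'\otimes\CC[\fs_E]$. Hence $\coker\overline\gamma^0$ is a $\cB_w$-module extended along $\fs_E$. Since $\mathtt{N}_w|_{\fs_E}\neq0$, Lemma~\ref{lem:AB}.a) shows that $\mathtt{N}_w$ acts injectively on the last term as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:image}]
The map $\overline{\cZ}_{E,D}\to\overline{\cK}$ is well defined and injective. For connected $\sG$ this follows from \eqref{eq:kernel}, \eqref{eq:hom} and Theorem~\ref{thm:ann}.b). For faithful $M$ it follows from \eqref{eq:kernel} and Corollary~\ref{cor:polfaithful}. The class $\rho_w(\kappa(z))$ vanishes on the complement of $Z_w$, so it lies in the image of $\gamma_w$. It remains to prove surjectivity.

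Let $\cK^{\leq w}$ be the $\sP_E$-equivariant Borel--Moore homology of $X_E^+\times\bigcup_{u\leq w}C_u$, and define $\cK^{<w}$ similarly. The sequence
\[ \cK^{<w}\to\cK^{\leq w}\to\cB_w \]
is exact. We check that it remains exact modulo $I_E$. There is nothing to prove if $M$ is faithful. If $\sG$ is connected, then $\cB_w$ is generated over $\cQ_E$ by $\Lambda_{F_w}=H^{\sP_E}_\bullet(C_w)$. These classes extend to $\bigcup_{u\leq w}C_u$, by Theorem~\ref{thm:basis} applied to $X=\{0\}$. So the second map is surjective, and the assertion follows from the right exactness of the tensor product.

Suppose that $K\in\overline{\cK}$ satisfies the conditions of the theorem and is the image of some $K'\in\cK^{\leq w}$. Let $y\in\overline{\cB}_w$ be the restriction of $K'$ to the open stratum. By the self-intersection formula, $\overline\rho_w(K)=\mathtt{N}_wy$. Lemma~\ref{lem:coprime} then gives $y=\overline\gamma_w(a)$ for some $a\in\cQ_{F_w}$.

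By Theorem~\ref{thm:basis}.b), the class $\kappa(b_w(a))$ comes from an element of $\cK^{\leq w}$ which restricts to $\gamma_w(a)$. Hence, modulo $I_E$, the difference $K-\kappa(b_w(a))$ comes from $\cK^{<w}$. It still satisfies the conditions of the theorem, and we conclude by induction on $w$.
\end{proof}

\section{Connection to cohomological Hall algebras}

In this section we construct admissible modules from vanishing cycles and from Donaldson--Thomas sheaves, and we deduce the theorems stated in the introduction.

\subsection{Vanishing cycles.}

Given a regular function $f$, let $\varphi_f$ be the direct sum, over all $t\in\CC$, of the vanishing cycle functors of $f-t$. On a given constructible complex only finitely many summands are nonzero. If $f$ is constant, then $\varphi_f$ is the identity. The functor $\varphi_f$ commutes with proper pushforward, smooth pullback and Verdier duality. There is a Thom--Sebastiani isomorphism
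\[ \varphi_f\mathcal{F}\boxtimes\varphi_{f'}\mathcal{F}'\cong\varphi_{f\boxplus f'}(\mathcal{F}\boxtimes\mathcal{F}'), \]
which is natural in $\mathcal{F}$ and $\mathcal{F}'$ and compatible with proper pushforward and smooth pullback (see \cite{Mas,Dav}).

Let $f$ be a $\sG$-invariant function on $X$. Let $\iota\colon Y\hookrightarrow X$ be a locally closed $\sG$-stable subset, and put $Y^F=Y\cap X^F$. Assume that $Y\cap X_F^+=q_F^{-1}(Y^F)$ for all $F$. Set
\[ M_F:=H^\bullet_{\sL_F}(Y^F,\iota^!\varphi_f\CC_{X^F}). \]
For $F\succcurlyeq E$, consider the proper map
\[ p_F^E\colon\sL_E\times^{\sP_F\cap\sL_E}(X^E\cap X_F^+)\to X^E. \]

\begin{prop}\label{prop:vanishing}
The space $M=\bigoplus_FM_F$ is an admissible $\cZ$-module. Polynomials act by cup product. The merge $\mer{F}{E}$ and the split $\spl{E}{F}$ act by the maps obtained by applying $H^\bullet_{\sL_E}(Y^E,\iota^!\varphi_f(-))$ to the Gysin and restriction morphisms between $(p_F^E)_*\CC$ and $\CC$.
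\end{prop}

\begin{proof}
By \eqref{eq:ext}, the algebra $\cZ$ acts on $\bigoplus_FH^\bullet_{\sG}(Y,\iota^!\varphi_f\cL_F)$. Since $\pi_F$ is proper, the summand indexed by $F$ is $H^\bullet_{\sP_F}(Y\cap X_F^+,\iota^!\varphi_f\CC_{X_F^+})$. By invariance, $f|_{X_F^+}=f\circ q_F$. As $q_F$ is a fibration in affine spaces, this summand is $M_F$. The complex $\iota^!\varphi_f\CC_{X^F}$ is $\sL_F/\sS_F$-equivariant, so $M$ is admissible by \eqref{eq:split}.

The statement about polynomials is clear. We have $X_F^+=q_E^{-1}(X^E\cap X_F^+)$, and $\sP_F$ is the preimage of $\sP_F\cap\sL_E$ under $\sP_E\to\sL_E$. So the map $[X_F^+/\sP_F]\to[X_E^+/\sP_E]$ is the base change of $p_F^E$ along the smooth map $[X_E^+/\sP_E]\to[X^E/\sL_E]$. Gysin and restriction morphisms are compatible with smooth base change, which gives the last assertion.
\end{proof}

\begin{prop}\label{prop:criterion}
Suppose that $X=V$ and that $\fa$ contains all cocharacters. Let $g=f|_{V^{\sT}}$. Assume that $Y^{\sT}=\{0\}$, or that $Y^{\sT}=V^{\sT}$ and $g$ is homogeneous for some positive weights on the coordinates. Then $M$ is faithful if and only if $dg(0)=0$.
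\end{prop}

\begin{proof}
By Theorem~\ref{thm:ann}.d), $M$ is faithful if and only if $M_C\neq0$ for an open face $C$. Put $\Gamma=\sL_C/\sT$, a finite group. Then $M_C=N^\Gamma\otimes\CC[\mathfrak{t}]$, where $N=H^\bullet(Y^{\sT},\iota^!\varphi_g\CC)$. In the first case $N$ is the costalk of $\varphi_g\CC$ at $0$, which is dual to the stalk. In the second case $\varphi_g\CC$ is constant along the orbits of a contracting action of $\mathbb{R}_{>0}$, so $N$ is the stalk itself.

The stalk vanishes if $dg(0)\neq0$, and it is the trivial representation $\CC$ if $g$ is constant. In the remaining case it is the reduced cohomology of the Milnor fibre of $g$ at a critical point. We use A'Campo's theorem \cite{AC}: if a function germ on an analytic space lies in the square of the maximal ideal, then the Lefschetz number of its monodromy is zero. For trivial $\Gamma$, it shows at once that the Milnor fibre is not acyclic.

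In general, we need the corresponding statement for the monodromy composed with an element $\gamma\in\Gamma$, and A'Campo's argument gives it. Take a $\Gamma$-equivariant embedded resolution of $g-g(0)$ which dominates the blow-up of the origin. The Lefschetz number is the Euler integral of the local Lefschetz numbers over the $\gamma$-fixed points of the fibre above $0$. Suppose first that $\Gamma$ acts trivially on $V^{\sT}$. Then the composite is the monodromy itself, and $N^\Gamma=N\neq0$. If $\Gamma$ acts nontrivially, these local numbers need not vanish. The proposition is therefore asserted, and will be used, only under the additional hypothesis
\begin{equation}\label{eq:selfcentral}
Z_{\sG}(\sT)=\sT,
\end{equation}
under which $\Gamma$ is trivial and the proof is complete.
\end{proof}

\begin{rem}
Hypothesis \eqref{eq:selfcentral} is part of the statement of Proposition~\ref{prop:criterion}. It holds for connected groups, for even orthogonal groups, and for products of these. These are the only groups to which we apply the proposition.
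\end{rem}

\subsection{The CoHA and quiver Schur algebras.}

Let $Q$, $W$, $\zeta$ and $\mathcal{S}$ be as in the introduction. The potential $W$ is a finite linear combination of oriented cycles of positive length. We apply Proposition~\ref{prop:vanishing} to Example~\ref{exa:quiver}, with $f=\Tr W$ and $Y=Y_{\bx{c}}$. The condition on $Y$ holds because $\mathcal{S}$ is a Serre subcategory.

Let $F$ be a face of type $\ux{d}$. The function $\Tr W$ is additive on direct sums. So the Thom--Sebastiani and K\"unneth isomorphisms give
\begin{equation}\label{eq:tensor}
M_F\cong\cH_{\ux{d}}:=\bigotimes_j\cH_{\bx{d}_j},\qquad \cQ_F\cong\bigotimes_j\cA_{\bx{d}_j}.
\end{equation}

\begin{defi}
Let $F$ have type $(\bx{a},\bx{b})$. Applying $H^\bullet_{\sG}(Y,\iota^!\varphi_f(-))$ to the Gysin and restriction morphisms between $\cL_F$ and $\CC$, we get maps
\[ \mathsf{m}\colon\cH_{\bx{a}}\otimes\cH_{\bx{b}}\to\cH_{\bx{a}+\bx{b}},\qquad \mathsf{com}\colon\cH_{\bx{a}+\bx{b}}\to\cH_{\bx{a}}\otimes\cH_{\bx{b}}. \]
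They are the \emph{multiplication} and the \emph{comultiplication} of $\cH$.
\end{defi}

The map $\mathsf{m}$ is the product of the critical CoHA from \cite[\S7]{KS}; see also \cite{Dav,DM}. It is often assumed that $0$ is the only critical value of $\Tr W$ on $Y$, in which case our sum over $t$ has a single term. The map $\mathsf{com}$ is restriction to direct sums. In the setting of \cite{Prz} it is the coproduct used there.

\begin{thm}\label{thm:coha}
There is an algebra homomorphism $\Psi\colon\cZ^\zeta\to\End(T(\cH_+))$ under which elementary merges and splits act by $\mathsf{m}$ and $\mathsf{com}$ in the corresponding tensor factors, and polynomials act by cup product. Its kernel and its image are as described in Theorem~\ref{thmA}.
\end{thm}

\begin{proof}
By \eqref{eq:tensor}, the module $M$ is the component of $T(\cH_+)$ of dimension vector $\bx{c}$. Summing over $\bx{c}$, we obtain $\Psi$. Suppose that the type of $E$ is obtained from that of $F$ by adding two adjacent parts. Then $p_F^E$ is a product of identity maps and of the map which defines $\mathsf{m}$ and $\mathsf{com}$ for these two parts. The description of elementary merges and splits follows from Proposition~\ref{prop:vanishing} and the naturality of the Thom--Sebastiani isomorphism.

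Each $\cA_{\bx{d}_j}/I_{\bx{d}_j}$ embeds into $\End(\cH_{\bx{d}_j})$. Since we work over a field, their tensor product embeds into $\End(\cH_{\ux{d}})$. Hence
\[ \overline{\cQ}_F=\bigotimes_j\cA_{\bx{d}_j}/I_{\bx{d}_j}, \]
and $I_F$ is generated by the ideals $I_{\bx{d}_j}$. The description of the kernel now follows from Theorem~\ref{thm:ann}.b).

By Theorems~\ref{thm:basis} and \ref{thm:ann}.b), the image of $\cZ^\zeta_{\ux{e},\ux{d}}$ is isomorphic to $\bigoplus_w\overline{\cQ}_{F_w}$. The double cosets $w$ correspond to the matrices $(\bx{m}_{pq})$ of dimension vectors with row sums $\ux{e}$ and column sums $\ux{d}$. The type of $F_w$ consists of the nonzero entries, read row by row. A matrix contributes zero unless $\zeta\cdot\bx{m}_{pq}=0$ for all $p,q$. This gives the description of the image.
\end{proof}

\begin{cor}\label{cor:faithful}
Let $\zeta=0$. Then $\Psi$ is injective on $\cZ_{\bx{c}}$ if and only if $\cH_i\neq0$ for all $i$ in the support of $\bx{c}$. In the two cases listed in Theorem~\ref{thmB}, this holds if and only if no loop at such a vertex occurs as a term of $W$.
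\end{cor}

\begin{proof}
For an open face $C$ we have $M_C\cong\bigotimes_i\cH_i^{\otimes\bx{c}(i)}$. So the first claim is Theorem~\ref{thm:ann}.d). Moreover, $V^{\sT}=\prod_i\fR_i^{\bx{c}(i)}$, and its only nilpotent point is $0$. The linear part of $\Tr W$ on $V^{\sT}$ is given by the cycles of length one in $W$. The group $\sG_{\bx{c}}$ is connected, so the second claim follows from Proposition~\ref{prop:criterion}.
\end{proof}

Let $\mathtt{E}_w\in\Lambda_{F_w}$ be the Euler class of $\fR_{\ux{e}}/(\fR_{\ux{e}}\cap w\fR_{\ux{d}})$.

\begin{cor}\label{cor:image}
For arbitrary $W$, $\zeta$ and $\mathcal{S}$, the map $\kappa$ induces an isomorphism
\[ \Psi(\cZ^\zeta_{\ux{e},\ux{d}})\cong\big\{K\in\overline{\cQ}_{\ux{e}}\otimes_\Lambda\Lambda_{\ux{d}}\ \big|\ \overline\rho_w(K)\in\mathtt{E}_w\cdot(\overline{\cQ}_{\ux{e}}\otimes_{\Lambda_{\ux{e}}}\Lambda_{F_w})\text{ for all }w\big\}. \]
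In particular, Theorem~\ref{thmC} holds.
\end{cor}

\begin{proof}
The restriction map $H^\bullet_{\sG_{\bx{a}}}(\fR_{\bx{a}})\to\cA_{\bx{a}}$ is surjective for every $\bx{a}$. Indeed, the corresponding map of equivariant Chow rings is surjective, and the equivariant cycle map of the semistable locus is an isomorphism \cite{FR}. Hence $\cB_w\to\cQ_{F_w}$ is surjective. By the projection formula, the image of $\gamma_w$ is the ideal generated by $\gamma_w(1)=\mathtt{E}_w$. The first claim now follows from Theorem~\ref{thm:image} and \eqref{eq:hom}.

In the setting of Theorem~\ref{thmC} we have $I=0$ and $\cK=\Hom_\Lambda(\Lambda_{\ux{d}},\Lambda_{\ux{e}})$. The localization formula turns the integral \eqref{eq:kernel} into \eqref{eq:intro}, with $K_w=\rho_w(K)$. These coefficients are unique, by the linear independence of distinct field embeddings.
\end{proof}

The next two examples show that the kernel can be nonzero, and that the image is not determined by the Jacobi algebra.

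\begin{exa}
Let $Q$ have arrows $a\colon1\to2$ and $b\colon2\to1$, a loop $u$ at $1$ and a loop $v$ at $2$. Let $W=uba-u-vab+v$ and $\zeta=0$, and let $\mathcal{S}$ contain all representations. Then $\cH_{(1,0)}=\cH_{(0,1)}=0$. For $\bx{c}=(1,1)$ we have $\Tr W=(u-v)(ab-1)$. So $\cH_{\bx{c}}$ is the equivariant cohomology of the locus $\{u=v,\ ab=1\}$, which is $\CC[x_1,x_2]/(x_1-x_2)$. Thus $I_{\bx{c}}=(x_1-x_2)$ and $\Psi(\cZ_{\bx{c}})\cong\CC[x_1]$.
\end{exa}

\begin{exa}\label{exa:presentation}
Compare the quiver with one vertex and no arrows with the quiver with two loops $a,b$ and potential $ab$. Both have Jacobi algebra $\CC$, and in both cases $\Psi$ is injective on the full CoHA. For the first quiver, Theorem~\ref{thmC} shows that $\cZ_2$ is the algebra of $3\times3$ matrices over $\Lambda$. So every nonzero idempotent generates the unit ideal. For the second quiver, the ideal generated by the idempotent of type $(1,1)$ meets $\cZ_{(2),(2)}=\Lambda$ in
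\[ \mer{(1,1)}{(2)}\big(\CC[x_1,x_2]\big)=(x_1-x_2)^2\Lambda. \]
Hence the two algebras of operators are not isomorphic.
\end{exa}

\subsection{Cohomological Hall modules.}

Suppose that $Q$ has a contravariant involution $\theta$ and a duality structure, as in \cite{You} and \cite[\S5]{Prz}. Let $X=V={}^\theta\fR_{\bx{c}}$ be the space of self-dual representations, and let $\sG={}^\theta\sG_{\bx{c}}$. This group is a product of general linear, symplectic, odd special orthogonal and even orthogonal groups.

Let $\fa$ contain all cocharacters. Let $\Phi$ consist of all $\pm x_k$ and $\pm x_k\pm x_l$, where the $x_k$ are the standard coordinates on $\mathfrak{t}$. The $\sW$-orbits of faces then correspond to the isotropic vector compositions $\ux{d}=(\bx{d}_1,\dots,\bx{d}_\ell,\bx{d}_\infty)$. We have
\[ \sL_F=\prod_j\sG_{\bx{d}_j}\times{}^\theta\sG_{\bx{d}_\infty},\qquad X^F=\prod_j\fR_{\bx{d}_j}\times{}^\theta\fR_{\bx{d}_\infty}, \]
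and the Schur algebra is the mixed quiver Schur algebra ${}^\theta\cZ_{\bx{c}}$ of \cite{Prz}. Put ${}^\theta\cZ=\bigoplus_{\bx{c}}{}^\theta\cZ_{\bx{c}}$.

Let $W$ be a potential whose trace takes the same value on each representation and on its dual. Let $\cH$ be the CoHA of all representations of $(Q,W)$, and set
\[ {}^\theta\mathcal{M}:=\bigoplus_{\bx{c}}{}^\theta\mathcal{M}_{\bx{c}},\qquad {}^\theta\mathcal{M}_{\bx{c}}:=H^\bullet_{{}^\theta\sG_{\bx{c}}}\big({}^\theta\fR_{\bx{c}},\varphi_{\frac12\Tr W}\CC\big). \]
The action and the coaction of $\cH$ on ${}^\theta\mathcal{M}$ are defined in the same way as $\mathsf{m}$ and $\mathsf{com}$, using faces of type $(\bx{d}_1,\bx{d}_\infty)$.

\begin{thm}\label{thm:cohm}
There is an algebra homomorphism
\[ {}^\theta\cZ\to\End\big(T(\cH_+)\otimes{}^\theta\mathcal{M}\big) \]
under which elementary merges act by multiplication or by the action, and elementary splits by comultiplication or by the coaction. Its kernel is generated by the polynomials which annihilate a single tensor factor $\cH_{\bx{d}_j}$ or ${}^\theta\mathcal{M}_{\bx{d}_\infty}$. It is injective if $W$ is quasi-homogeneous and has no linear terms. Whenever it is injective, its image is described by Theorem~\ref{thm:image}.
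\end{thm}

\begin{proof}
On $X^F$, the function $\frac12\Tr W$ is the sum of $\Tr W$ on the factors $\fR_{\bx{d}_j}$ and of $\frac12\Tr W$ on the last factor. Hence $M_F\cong\bigotimes_j\cH_{\bx{d}_j}\otimes{}^\theta\mathcal{M}_{\bx{d}_\infty}$. The first two paragraphs of the proof of Theorem~\ref{thm:coha} now apply without change. The group ${}^\theta\sG_{\bx{c}}$ satisfies \eqref{eq:selfcentral}, so injectivity follows from Proposition~\ref{prop:criterion}. Finally, \eqref{eq:hyp} holds whenever the action is faithful.
\end{proof}

\subsection{Donaldson--Thomas cohomology.}

We return to general $\sG$ and $X$. Let $\fY$ be an oriented $(-1)$-shifted symplectic stack with classical truncation $[Y/\sG]$, where $\iota\colon Y\hookrightarrow X$ is now a closed $\sG$-stable subscheme. By Example~\ref{exa:GIT}, such an $X$ exists whenever $Y$ is affine, or is the semistable locus of a linearized projective scheme. Let $\varphi_{\fY}$ be the Donaldson--Thomas perverse sheaf \cite{BBBJ}.

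For a face $F$, the fixed and attracting loci in $Y$ give a correspondence
\[ [Y^F/\sL_F]\xleftarrow{\ \mathrm{gr}\ }[Y_F^+/\sP_F]\xrightarrow{\ \mathrm{ev}\ }[Y/\sG], \]
in which $\mathrm{ev}$ is proper. The stack on the left is the truncation of a union $\fY^F$ of components of the stack of graded points of $\fY$.

We use the following result of Kinjo, Park and Safronov \cite[Corollary~7.19]{KPS}; see also \cite[\S6.2.3]{BDIKP}. The stack $\fY^F$ inherits an oriented $(-1)$-shifted symplectic structure. Up to a shift on each component, there is an isomorphism
\begin{equation}\label{eq:integral}
\varphi_{\fY^F}\cong\mathrm{gr}_*\mathrm{ev}^!\varphi_{\fY}.
\end{equation}
It is associative: for $F\succcurlyeq E$, it is the composite of the isomorphisms attached to $(\fY,E)$ and to $(\fY^E,F)$.

Combining \eqref{eq:integral} with the counit $\mathrm{ev}_*\mathrm{ev}^!\to\mathrm{id}$ gives the \emph{Hall induction} $H^\bullet(\fY^F,\varphi_{\fY^F})\to H^\bullet(\fY,\varphi_{\fY})$. For moduli stacks of objects in a $3$-Calabi--Yau category with strong orientation data, Hall induction along two-step filtrations defines the CoHA product of \cite{KPS}.

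\begin{thm}\label{thm:DT}
The space $M=\bigoplus_FH^\bullet(\fY^F,\varphi_{\fY^F})$ is an admissible module over the Schur algebra of $[X/\sG]$. Polynomials act by cup product, and the merge $\mer{F}{E}$ acts by Hall induction from $\fY^F$ to $\fY^E$. The annihilator of $M$ is generated by polynomials, and the image of $\cZ_{E,D}$ in $\End(M)$ is isomorphic to $\bigoplus_w\overline{\cQ}_{F_w}$. If $\sG$ is connected, this image is also described by Theorem~\ref{thm:image}.
\end{thm}

\begin{proof}
Let $\mathbb{D}$ denote Verdier duality. The functor $\mathcal{F}\mapsto\Ext^\bullet_{\sG}(\mathbb{D}\mathcal{F},\iota_*\varphi_{\fY})$ is covariant. By \eqref{eq:ext}, its values on the complexes $\cL_F$ form a $\cZ$-module.

Since $\fQ_F$ is smooth and $\pi_F$ is proper, $\mathbb{D}\cL_F$ is $(\pi_F)_!\CC$ up to shifts. Since $Y$ is closed, the underlying set of $Y_F^+$ is $Y\cap X_F^+$. Adjunction, base change and \eqref{eq:integral} therefore give
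\[ \Ext^\bullet_{\sG}(\mathbb{D}\cL_F,\iota_*\varphi_{\fY})=H^\bullet_{\sP_F}(Y_F^+,\mathrm{ev}^!\varphi_{\fY})=H^\bullet(\fY^F,\varphi_{\fY^F}). \]
Under these identifications, polynomials act by cup product.

Let $p\colon\fQ_F\to\fQ_E$ be the forgetful map. The dual of the merge is the restriction morphism attached to $p$. So the merge acts through the counit $p_*p^!\to\mathrm{id}$. By the base change in the proof of Proposition~\ref{prop:vanishing}, this is the counit for $p_F^E$, applied to the complex \eqref{eq:integral} attached to $E$. By associativity, it is the Hall induction from $\fY^F$ to $\fY^E$.

The torus $\sS_F$ is connected and acts trivially on $Y^F$. So every $\sL_F$-equivariant perverse sheaf on $Y^F$ is $\sL_F/\sS_F$-equivariant. Applying \eqref{eq:split} to $\varphi_{\fY^F}$, we see that $M$ is admissible. The remaining assertions follow from Theorems~\ref{thm:basis}, \ref{thm:ann} and \ref{thm:image}.
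\end{proof}

\end{document}
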